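\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\CP{\C P}
\def\GT{G/Top}
\def\St{\widetilde{\mathcal S}}
\def\proofend{\hfill$\blacksquare$\bigskip}
\def\pf#1{\noindent{\bf Proof#1:} }

\title{Topological circle actions on homotopy complex projective spaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the finiteness expected for smooth circle actions on homotopy complex projective spaces and complete intersections fails for locally linear actions. Let $n\geq 9$. A homotopy $\CP^n$ admits a semi-free locally linear $S^1$-action if and only if its first splitting invariant vanishes. In particular, for $n$ even every smooth homotopy $\CP^n$ admits one. Every complete intersection of complex dimension $n$ and total degree $d$ prime to $(n+1)!$ admits a semi-free topological $S^1$-action, which can be chosen locally linear if $d\equiv\pm1\bmod 8$.
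\end{abstract}

\section{Introduction}

By the fixed point theorem of equivariant index theory, the characteristic numbers of a smooth $S^1$-manifold can be read off from the normal bundle of its fixed point set. For manifolds which are cohomologically close to $\CP^n$ this is expected to leave very little room for symmetry. Two problems have served as test cases.

The first is Petrie's conjecture that a homotopy $\CP^n$ with a non-trivial smooth $S^1$-action has the Pontrjagin classes of $\CP^n$ (cf. \cite{Pe}). It holds for $n\leq 4$ (cf. \cite{Dj}, \cite{Ja}), for semi-free actions (cf. \cite{Wg}, \cite{Yo}), for actions with at most four fixed point components (cf. \cite{Ma}), and if the circle is replaced by a torus of rank $>(n+1)/4$ (cf. \cite{DeWk}).

The second asks which complete intersections admit a circle action. Dessai and Wiemeler showed that in complex dimension three only the projective space and the quadric have smooth ones. They also showed that in each odd complex dimension only finitely many have an effective smooth action of a $2$-torus (cf. \cite{DeWm}). The starting point of this paper is the work of Dessai \cite{De}. He proved that in each dimension only finitely many members of either class carry a smooth $S^3$-action with a fixed point and isolated $S^1$-fixed points, and he pointed out that one would like such results for groups as small as possible.

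Here we take up both problems for the circle itself, in the topological category. The answers are the opposite of what is expected for smooth actions. We do not settle the smooth problems.

An action is {\bf semi-free} if it is non-trivial and free outside the fixed point set. It is {\bf locally linear} if every orbit has a linear tube. A {\bf homotopy $\CP^n$} is a closed topological manifold homotopy equivalent to $\CP^n$. By Sullivan these manifolds are classified by splitting invariants $s_1,\ldots,s_{n-1}$, which may be prescribed freely (cf. \cite{Wa}, Ch. 14C). The first one, $s_1\in\Z/2$, is the Kervaire invariant along $\CP^1$.

\begin{theorem}\label{hcp}
Let $M$ be a homotopy $\CP^n$, $n\geq 9$. Then $M$ admits a semi-free topological $S^1$-action. It admits a semi-free locally linear $S^1$-action if and only if $s_1(M)=0$.
\end{theorem}

\begin{corollary}\label{smooth}
Let $M$ be a smooth homotopy $\CP^n$, $n\geq 9$, and let $x$ generate $H^2(M;\Z)$. Then $M$ admits a semi-free locally linear $S^1$-action if and only if $p_1(M)\equiv(n+1)x^2\bmod 48$. For $n$ even this is always the case.
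\end{corollary}

\noindent
So for $n$ even a locally linear circle action puts no restriction at all on a smooth homotopy $\CP^n$. By \cite{Wg} and \cite{Yo} these actions cannot be smooth unless the Pontrjagin classes are standard. For complete intersections we prove

\begin{theorem}\label{ci}
Let $X$ be a complete intersection of complex dimension $n\geq 9$ whose total degree $d$ is prime to $(n+1)!$. Then $X$ admits a semi-free topological $S^1$-action. If $d\equiv\pm1\bmod 8$ the action can be chosen locally linear.
\end{theorem}

\noindent
In particular, every smooth hypersurface of prime degree $>n+1$ has a circle action. In each complex dimension $n\geq 9$ a positive proportion of all degrees give hypersurfaces with a locally linear one. In complex dimension two, continuous actions on non-spin complete intersections come from Freedman's classification (cf. \cite{DeWm}, Section 3). We know of no earlier infinite family in any higher dimension.

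The closest earlier work is that of Cappell and Weinberger, who introduced the use of block bundles to free locally linear actions from the constraints of index theory (cf. \cite{CaWe1}, \cite{CaWe2}). They showed that for a semi-free circle action a fixed point set of codimension divisible by four can be replaced by any homotopy equivalent manifold (cf. \cite{CaWe3}, \cite{CWY}). The mere existence of some non-standard homotopy $\CP^n$ with a locally linear circle action should be regarded as implicit in their work, and we use their mechanism for the last three splitting invariants. For cyclic groups related examples are given in \cite{DMS}. Also, Sullivan's suspension construction gives a circle action, in general not locally linear, whenever $s_{n-1}=0$. What is new here is the exact criterion in Theorem \ref{hcp}, the realization of the low splitting invariants such as $p_1$, and Theorem \ref{ci}.

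The idea is the following. For a semi-free linear action on $\CP^n$ the free part of the orbit space is a product of two projective spaces and an interval. We replace the product of projective spaces by a fake one which is still a block bundle over each factor, and we cone off on both sides. The resulting manifold is computed in the Borel construction, where everything is triangular in terms of splitting invariants.

Section \ref{split} introduces these invariants and Section \ref{block} treats block bundles and their cones. In Section \ref{constr} we construct the actions. Theorem \ref{hcp} is proved in Section \ref{proofhcp} and Theorem \ref{ci} in Section \ref{proofci}.

\section{Splitting invariants}\label{split}

Unless stated otherwise, manifolds are compact, oriented and topological, and bundles are stable topological bundles. We use simply-connected surgery in the topological and PL categories (cf. \cite{Wa}, \cite{KiSi}). Let $L_k=\Z,0,\Z/2,0$ for $k\equiv0,1,2,3\bmod4$, so that $\pi_k(\GT)=L_k$ for $k\geq1$. Maps to $\GT$ are added by Whitney sum.

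A map $\theta:Z\to\GT$ has an underlying bundle $\xi_\theta$. If $Z$ is a manifold, a {\bf $\theta$-manifold} is a manifold $K$ with a map $g:K\to Z$ and an isomorphism $TK\cong g^*(TZ\oplus\xi_\theta)$. If $Z$ is closed, $\theta$ determines a bordism class of $\theta$-manifolds of degree one, the normal maps with normal invariant $\theta$. We denote their surgery obstruction by $\sigma(Z,\theta)\in L_{\dim Z}$. We write
$$s_i(\theta)=\sigma(\CP^i,\theta),\qquad s_{ij}(\theta)=\sigma(\CP^i\times\CP^j,\theta)$$
whenever $\theta$ is defined on these spaces, and $s_0=s_{00}=0$. Let $\varepsilon_j=1$ for $j$ even and $\varepsilon_j=0$ for $j$ odd. We need four standard facts (cf. \cite{Wa}, Ch. 13B, \cite{Ra}, Sections 4 and 8, and \cite{KiSi}).

\begin{enumerate}
\item[(S1)] Suppose $\theta,\theta':Z\to\GT$ agree on the $(k-1)$-skeleton, with difference class $u\in H^k(Z;L_k)$. For a closed $k$-manifold $g:K\to Z$ one has $\sigma(K,\theta'g)-\sigma(K,\theta g)=\langle u,g_*[K]\rangle$.
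\item[(S2)] $\sigma(K\times\CP^j,\theta\circ pr)=\varepsilon_j\,\sigma(K,\theta)$.
\item[(S3)] Let $g:K'\to K$ be a degree one normal map with normal invariant $\gamma$. Its composite with a normal map with invariant $\theta g$ has invariant $\gamma+\theta$, and $\sigma(K,\gamma+\theta)=\sigma(K,\gamma)+\sigma(K',\theta g)$.
\item[(S4)] For $\theta:\CP^2\to\GT$ the first Pontrjagin number of $\xi_\theta$ is $24s_2(\theta)$, and its Kirby--Siebenmann invariant is $s_1(\theta)+s_2(\theta)\bmod2$.
\end{enumerate}

\begin{lemma}\label{coord}
Let $Z\subset\CP^\infty\times\CP^\infty$ be a union of subspaces $\CP^i\times\CP^j$.
\begin{enumerate}
\item The invariants $s_{ij}$ give a bijection from $[Z,\GT]$ to the product of the groups $L_{2i+2j}$ over all $(i,j)\neq(0,0)$ with $\CP^i\times\CP^j\subset Z$.
\item Let $\delta:\CP^n\to Z$ be homotopic to the diagonal in $\CP^\infty\times\CP^\infty$, and let $l\leq n$. If $s_{ij}(\theta)=s_{ij}(\theta')$ for $i+j<l$, then
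$$s_l(\theta'\delta)-s_l(\theta\delta)=\sum_{i+j=l}\bigl(s_{ij}(\theta')-s_{ij}(\theta)\bigr).$$
\end{enumerate}
\end{lemma}

\pf{} The cells of $Z$ have even dimension and the odd homotopy groups of $\GT$ vanish. Hence a map extends over each new cell, and no $\lim^1$-term occurs. The extensions over the top cell of $\CP^i\times\CP^j$ are permuted transitively by $L_{2i+2j}$, and by (S1) they are distinguished by $s_{ij}$. This proves the first part. In the second part $\theta$ and $\theta'$ are therefore homotopic on the $(2l-1)$-skeleton. Now apply (S1), using $\delta_*[\CP^l]=\sum_{i+j=l}[\CP^i\times\CP^j]$.\proofend

\section{Block bundles and their cones}\label{block}

Let $\St(\CP^k)$ be the topological block structure space. Its components are the homotopy $\CP^k$'s. We use Quinn's form of the surgery sequence (cf. \cite{Qu}, \cite{BLR}, \cite{Ni}).

\begin{theorem}[Quinn]\label{quinn}
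For $k\geq3$ there is a homotopy fibration
$$\St(\CP^k)\to Map(\CP^k,\GT)\to\LL,\qquad\pi_i(\LL)=L_{2k+i},$$
with the following properties. Let $B$ be a connected PL manifold.
\begin{enumerate}
\item A map $\varphi:B\to\St(\CP^k)$ determines a block bundle $E(\varphi)$ over a triangulation of $B$ and a blockwise homotopy equivalence $h:E(\varphi)\to B\times\CP^k$. The fibre is the homotopy $\CP^k$ given by the component of $\varphi$. The normal invariant of $h$ is adjoint to $B\to Map(\CP^k,\GT)$.
\item Let $B$ be closed and $\theta:B\times\CP^k\to\GT$. If the induced map $B\to\LL$ factors up to homotopy through the top cell, by $\kappa\in\pi_{\dim B}(\LL)$, then $\sigma(B\times\CP^k,\theta)=\kappa$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fibre}
Let $k\geq3$, let $\gamma:\CP^m\to\GT$ satisfy $s_1(\gamma)=s_2(\gamma)=0$, and let $\theta:\CP^m\times\CP^k\to\GT$. The adjoint of $\theta$ lifts to $\St(\CP^k)$ if and only if
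$$s_{ik}(\gamma+\theta)=\varepsilon_k\,s_i(\gamma)\qquad\text{for }i=0,\ldots,m.$$
\end{lemma}

\pf{} Since $\gamma$ is trivial on $\CP^2$, it lifts to $G/PL$. Let $K_i\to\CP^i$ be a PL normal map with invariant $\gamma|_{\CP^i}$. By (S2) and (S3),
$$s_{ik}(\gamma+\theta)-\varepsilon_k\,s_i(\gamma)=\sigma(K_i\times\CP^k,\theta).$$
Suppose that $\CP^m\to\LL$ is null-homotopic on $\CP^{i-1}$. On $\CP^i$ it is then given by an element of $\pi_{2i}(\LL)$. Since $K_i\to\CP^i$ has degree one, Theorem \ref{quinn} identifies this element with the right hand side. Induction on $i$ gives both implications.\proofend

Next we cone off a block bundle. Let $V=\C^{k+1}$, with the circle acting by scalars. Pulling back the Hopf bundle along $h$ gives a block bundle $\widetilde E$ with a free circle action, and an equivariant map $\widetilde E\to B\times S(V)$. For a simplex $\Delta$ of $B$ define inductively
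$$D(\Delta)=\text{cone on }\widetilde E(\Delta)\cup D(\partial\Delta),$$
and let $D(\varphi)$ be the union of these blocks. Since $\Delta\times D(V)$ is the cone on its boundary, the map extends conically to an equivariant blockwise homotopy equivalence $D(\varphi)\to B\times D(V)$.

\begin{lemma}\label{cone}
\begin{enumerate}
\item $D(\varphi)$ is a manifold with a semi-free circle action and fixed point set $B$. If the fibre of $E(\varphi)$ is the standard $\CP^k$, the action is locally linear.
\item The normal invariant of the Borel construction of $D(\varphi)\to B\times D(V)$ is a map $\theta_\varphi:B\times\CP^\infty\to\GT$ which is natural in $B$. On $B\times\CP^k$ it is the normal invariant of $h$. For every $j\geq k$ the adjoint of its restriction to $B\times\CP^j$ lifts to $\St(\CP^j)$.
\end{enumerate}
\end{lemma}

\pf{} A block bundle is trivial over the star of a vertex, and isomorphisms of block bundles extend conically. So over a star, $D(\varphi)$ is equivariantly homeomorphic to the product of the star with the cone on a homotopy sphere carrying a free circle action. This cone is a disc, and it is $D(V)$ if the fibre is standard.

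For $j\geq k$ put $V'=\C^{j-k}$ and consider
$$E^j=\bigl(\widetilde E\times D(V')\cup D(\varphi)\times S(V')\bigr)/S^1.$$
This is a block bundle with a blockwise homotopy equivalence to $B\times\CP^j$, and $E^k=E(\varphi)$. The construction is simplexwise, so it defines a map $\St(\CP^k)\to\St(\CP^j)$. The transverse preimage of $B\times\CP^j$ in $E^{j+1}$ is $E^j$. Hence the normal invariants fit together to a map $\theta_\varphi$, which is natural in $B$. Finally, $E^j$ contains $(D(\varphi)\times S(V'))/S^1$ as the preimage of a tubular neighbourhood of $B\times P(V')$. These manifolds approximate the Borel construction as $j\to\infty$, so $\theta_\varphi$ is its normal invariant.\proofend

\section{Construction of the actions}\label{constr}

Fix $n\geq9$ and put
$$f=n-4,\quad V_0=\C^{f+1},\quad V_1=\C^4,\quad P_i=P(V_i),\quad Q=P_0\times P_1.$$
The torus $T_0\times T_1$ acts on the unit sphere of $V_0\oplus V_1$, with $T_i$ acting by scalars on $V_i$. We decompose this sphere as
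\begin{equation}\label{sphere}
S(V_0)\times D(V_1)\ \cup\ S(V_0)\times S(V_1)\times[0,1]\ \cup\ D(V_0)\times S(V_1).
\end{equation}
Its quotient by the diagonal circle is $\CP^n$, with a semi-free action of the remaining circle $T$. By (\ref{sphere}) the Borel construction $(\CP^n)_T$ is homotopy equivalent to
$$Y=P_0\times\CP^\infty\ \cup\ \CP^\infty\times P_1,$$
where the two halves meet in $Q$. The inclusion $\delta:\CP^n\to Y$ of the fibre is homotopic to the diagonal in $\CP^\infty\times\CP^\infty$.

We call $\eta:Y\to\GT$ {\bf admissible} if $s_{01}(\eta)=s_{02}(\eta)=0$ and if there is a map $\gamma:P_0\to\GT$ with $s_1(\gamma)=s_2(\gamma)=0$ such that
$$s_{ij}(\eta)=\varepsilon_j\,s_i(\gamma)\quad(i\leq f,\ j\geq3),\qquad s_{ij}(\eta)=0\quad(i\geq f,\ j\leq3).$$
The two conditions agree at $(f,3)$, since $\varepsilon_3=0$.

\begin{lemma}\label{extend}
For every $\theta:\CP^n\to\GT$ there is an admissible $\eta$ with $\eta\delta\simeq\theta$, $s_{10}(\eta)=s_1(\theta)$ and $s_{i0}(\eta)=0$ for $i\geq2$.
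\end{lemma}

\pf{} By Lemma \ref{coord} we may choose freely the $s_{ij}(\eta)$ with $1\leq i<f$, $j\leq2$, and the $s_i(\gamma)$ with $i\geq3$. Given $u_l\in L_{2l}$ for $l=1,\ldots,n$, put
$$s_{10}=u_1,\qquad s_{l-1,1}=u_l\quad(2\leq l\leq f),\qquad s_{f-1,2}=u_{f+1},$$
$$s_{l-4}(\gamma)=u_l\quad(l=n-2,\,n-1,\,n),$$
and let the other free invariants vanish. This is allowed because $n-6\geq3$. The parameter $u_l$ is the value of one invariant $s_{ij}(\eta)$ with $i+j=l$, and otherwise affects only invariants with $i+j>l$. By Lemma \ref{coord},
\begin{equation}\label{tri}
s_l(\eta\delta)=u_l+\Phi_l(u_1,\ldots,u_{l-1})
\end{equation}
for certain functions $\Phi_l$, with $\Phi_1=0$. So we can solve $s_l(\eta\delta)=s_l(\theta)$ successively for $l=1,\ldots,n$.\proofend

Let $\eta$ be admissible, and fix a lift of $\gamma$ to $G/PL$. By Lemma \ref{fibre} the adjoint of $\eta|_Q-\gamma$ lifts to a map $\varphi_0:P_0\to\St(P_1)$. By the same lemma, with the factors interchanged and $\gamma$ replaced by $0$, the other adjoint of $\eta|_Q$ lifts to $\varphi_1:P_1\to\St(P_0)$. We claim that
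\begin{equation}\label{halves}
\eta\simeq\gamma+\theta_{\varphi_0}\ \text{ on }P_0\times\CP^\infty,\qquad\eta\simeq\theta_{\varphi_1}\ \text{ on }\CP^\infty\times P_1.
\end{equation}
On $Q$ this holds by construction. By Lemma \ref{cone} and the converse direction of Lemma \ref{fibre}, the remaining invariants of the right hand sides are those prescribed by admissibility. So the claim follows from Lemma \ref{coord}. We fix homotopies as in (\ref{halves}).

Let $g_0:F_0\to P_0$ be a closed connected PL $\gamma$-manifold and $g_1:F_1\to P_1$ a closed connected PL $0$-manifold, of the same dimensions as $P_0$ and $P_1$ but of any degree. The block bundles $E_i=E(\varphi_ig_i)$ are then $\eta|_Q$-manifolds. Let $W$ be an $\eta|_Q$-bordism between them. We call $(F_0,W,F_1)$ a {\bf triple}. It gives maps
$$D(\varphi_0g_0)\to P_0\times D(V_1),\qquad W\to Q\times[0,1],\qquad D(\varphi_1g_1)\to D(V_0)\times P_1.$$
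The three pieces of (\ref{sphere}) are principal bundles over these targets, with groups $T_0$, $T_0\times T_1$ and $T_1$. Pull them back and glue them along the torus bundles over $E_0$ and $E_1$. Dividing by the diagonal circle, we obtain a closed $T$-manifold $N=N(F_0,W,F_1)$ with an equivariant map $N\to\CP^n$.

\begin{proposition}\label{assemble}
\begin{enumerate}
\item The action on $N$ is semi-free with fixed point set $F_0\sqcup F_1$. It is locally linear near $F_0$, and everywhere if all $s_{i0}(\eta)$ vanish.
\item $N$ is an $\eta\delta$-manifold. If $g_0$ and $g_1$ are degree one normal maps with invariants $\gamma$ and $0$, then $N\to\CP^n$ has normal invariant $\eta\delta$.
\item If $g_0$ is $f$-connected, $g_1$ is $3$-connected and $W\to Q$ is $n$-connected, then $N\to\CP^n$ is $n$-connected.
\end{enumerate}
\end{proposition}

\pf{} 1. Near a point of $F_i$ the action is isomorphic to the one on $D(\varphi_ig_i)$. The fibres of $E_0$ and $E_1$ have splitting invariants $s_{0j}(\eta)=0$ and $s_{i0}(\eta)$, respectively. Now apply Lemma \ref{cone}.

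2. The Borel construction decomposes, up to homotopy, as
\begin{equation}\label{borel}
N_T\simeq F_0\times\CP^\infty\ \cup_{E_0}\ W\ \cup_{E_1}\ \CP^\infty\times F_1,
\end{equation}
compatibly with the map to $Y$. Let $\tau$ be the vertical tangent bundle of $(\CP^n)_T$. On the outer pieces, Lemma \ref{cone}, (\ref{halves}) and the bundle data of the $g_i$ identify the vertical tangent bundle of $N_T$ with the pullback of $\tau\oplus\xi_\eta$. On $E_i$ this identification is the $\eta|_Q$-structure, so it extends over $W$. Restriction to the fibre makes $N$ an $\eta\delta$-manifold.

In the degree one case, $N_T\to(\CP^n)_T$ is a degree one normal map on finite-dimensional approximations. By (S3) its normal invariant restricts to the right hand sides of (\ref{halves}). By Lemma \ref{coord} it is therefore $\eta$, and on the fibre it is $\eta\delta$.

3. The homology of $(P_0,F_0)$ vanishes up to degree $f$, and that of $(\CP^\infty,P_1)$ up to degree $7$. By the K\"unneth formula,
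$$H_k(Q,E_0)\to H_k(P_0\times\CP^\infty,F_0\times\CP^\infty)$$
is an isomorphism for $k\leq n$. The same holds on the other side, where the two ranges are $3$ and $2f+1$. The Mayer--Vietoris sequence of (\ref{borel}) now gives $H_k(Y,N_T)\cong H_k(Q,W)=0$ for $k\leq n$. Since $N_T$ is simply connected by van Kampen's theorem, $N_T\to Y$ is $n$-connected. This is a map over $BT$, so the map of fibres is $n$-connected too.\proofend

\begin{proposition}\label{degone}
Let $\theta:\CP^n\to\GT$ and let $\eta$ be as in the proof of Lemma \ref{extend}. There is a triple $(F_0,W,P_1)$ with the following properties.
\begin{enumerate}
\item $g_0$ is an $f$-connected degree one normal map with invariant $\gamma$, and $g_1$ is the identity. The kernel of $g_0$ in $H_f(F_0)$ has rank $\rho$, where $\rho=8|s_n(\theta)|$ for $n$ even and $\rho\leq2$ for $n$ odd.
\item $W\to Q$ is $n$-connected.
\item $M=N(F_0,W,P_1)\to\CP^n$ has normal invariant $\theta$. It is a homotopy equivalence if $s_n(\theta)=0$.
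\end{enumerate}
\end{proposition}

\pf{} By PL surgery we may represent $\gamma$ by the connected sum of a homotopy equivalence with $|s_f(\gamma)|$ Milnor manifolds if $f$ is even, or with at most one Kervaire manifold if $f$ is odd. Let $\rho$ be the rank of the kernel of this map $g_0$.

The manifold $E_0$ has dimension $2f+6$. The kernel of $E_0\to Q$ is free of rank $\rho$ in each of the degrees $f$, $f+2$, $f+4$ and $f+6$. Do surgery on bases of the first two groups, which lie below the middle dimension. The trace has kernel only in the degrees $n$ and $n+2$. By duality the resulting manifold $E_0'$ has a free kernel, concentrated in the middle dimension. Each surgery changes the Euler characteristic by $-2(-1)^f$, so $\chi(E_0')=\chi(Q)$ and this kernel vanishes.

Thus $E_0'$ and $E_1$ are both homotopy equivalent to $Q$, with normal invariant $\eta|_Q$. Since $L_{2n-1}=0$, they are joined by a normal $h$-cobordism. Let $W$ be its union with the trace. By Proposition \ref{assemble}, $M$ has normal invariant $\eta\delta\simeq\theta$.

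If $u_n=s_f(\gamma)$ vanishes, then $M\to\CP^n$ is a homotopy equivalence on the three pieces and on their boundaries. So it is a homotopy equivalence, and $s_n(\eta\delta)=0$. This holds for all values of $u_1,\ldots,u_{n-1}$, so $\Phi_n=0$ in (\ref{tri}). Hence $s_f(\gamma)=s_n(\theta)$ in general, which gives the remaining statements.\proofend

\section{Homotopy complex projective spaces}\label{proofhcp}

\pf{ of Theorem \ref{hcp}} Let $\theta$ be the normal invariant of a homotopy equivalence $M\to\CP^n$. Then $s_n(\theta)=0$, so Proposition \ref{degone} gives a homotopy $\CP^n$ with a semi-free action and the same normal invariant. Since $L_{2n+1}=0$, it is homeomorphic to $M$. If $s_1(M)=0$, the action is locally linear by Lemma \ref{extend} and Proposition \ref{assemble}.

Conversely, let $M$ carry a semi-free locally linear action. The action lifts to the homotopy sphere $\Sigma$ which is the Hopf bundle over $M$. For every prime $p$ the fixed point set of $\Z/p$ is that of the circle. By Smith theory the weights of the Hopf bundle at different components are therefore distinct modulo every prime (cf. \cite{Su} and \cite{Br}, Ch. VII). So there are exactly two components $F_0$ and $F_1$, and their weights differ by one. They are cohomology complex projective spaces of dimensions $2a-2$ and $2b-2$, where $a+b=n+1$.

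It follows that a torus $T_0\times T_1$ acts on $\Sigma$ with isotropy group $T_1$ over $F_0$, with isotropy group $T_0$ over $F_1$, and freely elsewhere. For dimensional reasons there are equivariant maps $\Sigma|_{F_0}\to S(\C^a)$ and $\Sigma|_{F_1}\to S(\C^b)$. They extend to an invariant neighbourhood, with values in $S(\C^a\oplus\C^b)$. They then extend to all of $\Sigma$, because this sphere is $2n$-connected and the free part of the orbit space is a $(2n-1)$-manifold.

We obtain an equivariant map $M\to P(\C^a\oplus\C^b)$ which is a homotopy equivalence. Its Borel construction has a normal invariant
$$\eta:\CP^{a-1}\times\CP^\infty\cup\CP^\infty\times\CP^{b-1}\to\GT.$$
The subspace $pt\times\CP^\infty$ is the Borel construction of a fixed point. Over it, $\xi_\eta$ is the difference of the bundles associated with the local representations at a point of $F_0$ and at its image. Both representations are $\R^{2a-2}\oplus\C^b$, so $\xi_\eta$ is trivial there. By (S4), $s_{02}(\eta)=0$, and hence $s_{01}(\eta)=0$. In the same way $s_{10}(\eta)=0$. Lemma \ref{coord} gives $s_1(M)=s_{10}(\eta)+s_{01}(\eta)=0$.\proofend

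\pf{ of Corollary \ref{smooth}} For smooth $M$ the Kirby--Siebenmann invariant vanishes. By (S4) we have $p_1(M)=(n+1+24s_2)x^2$ and $s_1\equiv s_2\bmod2$, which gives the criterion. For $n$ even, $p_1(M)-(n+1)x^2$ is divisible by $16$ by a theorem of Kitada and Nagura \cite{KiNa}. So $s_2$ is even.\proofend

\section{Complete intersections}\label{proofci}

We first show that $d$ copies of the manifold $M$ of Proposition \ref{degone} can be merged into a single $T$-manifold which is $n$-connected over $\CP^n$.

\begin{proposition}\label{dfold}
Let $\eta$, $M$ and $\rho$ be as in Proposition \ref{degone}, and let $d\geq1$. There is a triple such that the associated manifold $N$ is bordant to $d$ copies of $M$ as an $\eta\delta$-manifold, and $N\to\CP^n$ is $n$-connected. Its middle Betti number is $d(1+\rho)$ for $n$ even and $d\rho$ for $n$ odd.
\end{proposition}

\pf{} Let $R$ be the kernel of the sum map $\Z^d\to\Z$, and write $dK$ for the disjoint union of $d$ copies of $K$.

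We begin with the fixed point set. For $2i<f$ the kernel of $H_{2i}(dF_0)\to H_{2i}(P_0)$ is $R\otimes H_{2i}(P_0)$. Kill bases of these groups by PL surgeries over $P_0$, in increasing order of $i$. The classes are linearly independent, so no new homology appears below degree $f$, and the relative Hurewicz theorem represents the next basis by spheres. The result is an $f$-connected map $F_0'\to P_0$. The trace $U_0$ is simply connected, and its relative homology is
$$H_{2i+1}(U_0,dF_0)\cong R\otimes H_{2i}(P_0)\qquad(2i<f)$$
and zero in all other degrees. Surgery on $dP_1$ in degrees $0$ and $2$ gives in the same way a trace $U_1$ and a $3$-connected map $F_1'\to P_1$.

Pull back $\varphi_i$ to $U_i$, and denote the resulting block bundles and cones by $E(U_i)$ and $D(U_i)$. Then
$$W_1=E(U_0)\cup dW\cup E(U_1)$$
is an $\eta|_Q$-bordism between the block bundles over $F_0'$ and $F_1'$.

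Next we compute its homology below degree $n$. Let $e_{ij}=[\CP^i\times\CP^j]\in H_*(Q)$. For $k<n$ we have $H_k(dW)=\Z^d\otimes H_k(Q)$. The groups $H_*(W_1,dW)$ are concentrated in odd degrees. They contain one summand $R\otimes e_{ij}$ for each $(i,j)$ with $2i<f$, and another one for each $(i,j)$ with $2j<3$. The boundary map sends each summand to $R\otimes e_{ij}\subset H_*(dW)$. If $2i+2j<n=f+4$, at least one of the two inequalities holds. Hence $H_k(W_1)\cong H_k(Q)$ for even $k<n$. For odd $k<n$ the group $H_k(W_1)$ is free. It comes from the pairs $(i,j)$ satisfying both inequalities, so it vanishes for $k>f+2=n-2$. Moreover $H_n(W_1)\to H_n(Q)$ is onto, and $\pi_1(W_1)$ is free of rank $d-1$.

Now do surgery over $Q$ in the interior of $W_1$, first on a basis of $\pi_1$ and then on bases of the odd homology groups in increasing order. The spheres have dimension at most $n-2$ and $\dim W_1=2n-1$, so the dual handles have index at least $n+1$. Each step therefore kills the chosen group, changes nothing else below degree $n$, and preserves surjectivity in degree $n$. We obtain an $n$-connected map $W'\to Q$. By Proposition \ref{assemble}, $N=N(F_0',W',F_1')$ is $n$-connected over $\CP^n$.

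The construction of Section \ref{constr} applies equally to the cones $D(U_i)$ and to the trace of the surgeries on $W_1$, and by the naturality in Lemma \ref{cone} so do the bundle data. Attaching these pieces to $dM\times[0,1]$ gives an $\eta\delta$-bordism from $dM$ to $N$.

Finally, each surgery on the fixed point set lowers the Euler characteristic by two. So
$$\chi(F_0')=d\bigl(f+1+(-1)^f\rho\bigr)-2(d-1)\lceil f/2\rceil,\qquad\chi(F_1')=4.$$
Their sum is $\chi(N)$. It equals $n+d(1+\rho)$ for $n$ even and $n+1-d\rho$ for $n$ odd. Outside the middle dimension $N$ has the Betti numbers of $\CP^n$, and the last statement follows.\proofend

To recognize a complete intersection we use the following result of Kreck (\cite{Kr}, Theorem D). It is stated there for smooth manifolds and carries over to topological manifolds by \cite{KiSi} (cf. \cite{Kr}, Section 2).

\begin{theorem}[Kreck]\label{kreck}
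Let $M_0$ and $M_1$ be closed simply connected $2n$-manifolds, $n>2$, with the same Euler characteristic and the same normal $(n-1)$-type, which admit bordant normal $(n-1)$-smoothings. If $n$ is odd, or if $M_0$ has a connected summand $S^n\times S^n$, then $M_0$ and $M_1$ are homeomorphic.
\end{theorem}

\noindent
Two bordant $\theta$-manifolds whose maps to $\CP^n$ are $n$-connected have bordant normal $(n-1)$-smoothings. To see this, pass to the Moore--Postnikov factorization of the classifying map of the normal bundle on $\CP^n$.

Now let $X$ be a complete intersection of multidegree $(d_1,\ldots,d_r)$, $d_j\geq2$, with $d=\prod d_j$ prime to $(n+1)!$. In particular, $d_j\geq n+2$. For $n$ even let $b^\pm$ be the positive and negative index of the intersection form of $X$.

\begin{lemma}\label{betti}
For $n$ odd, $b_n(X)\geq2d$. For $n$ even, $b^+\geq d+1$ and $b^-\geq1$.
\end{lemma}

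\pf{} We have $b_n\geq2h^{n,0}$, and for $n$ even the Hodge index theorem gives $b^+\geq1+2h^{n,0}$. Put $m=\sum(d_j-1)$ and write $\prod_j(1+t+\ldots+t^{d_j-1})=\sum a_kt^k$. The canonical bundle is ${\mathcal O}(m-n-1)$, so
$$h^{n,0}=\sum_{k\leq m-n-1}a_k\binom{m-1-k}{n}.$$
If $r\geq2$, then $m\geq2n+2$. The binomial coefficient is then at least $2$ for $k<m/2$ and at least $1$ for $k=m/2$. Since $a_k=a_{m-k}$ and $\sum a_k=d$, we get $h^{n,0}\geq d$.

If $r=1$ and $n$ is even, then $d\geq n+3$ and $h^{n,0}=\binom{d-1}{n+1}\geq d-1$. If $r=1$ and $n$ is odd, then $b_n=((d-1)^{n+2}-(d-1))/d\geq2d$.

Finally, the intersection form of an even-dimensional complete intersection is indefinite, except possibly for projective spaces, quadrics and intersections of two quadrics (cf. \cite{LiWo}). So $b^-\geq1$.\proofend

\pf{ of Theorem \ref{ci}} The case $d=1$ is trivial, so let $X$ be as above. By the Lefschetz theorem the inclusion of $X$ in $\CP^{n+r}$ deforms to an $n$-connected map $X\to\CP^n$ of degree $d$. The stable tangent bundle of $X$ is the pullback of
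$$\zeta=(n+r+1)H-\sum_jH^{d_j},$$
where $H$ is the hyperplane bundle. So $X$ defines an element of the bordism group $\Omega$ of smooth $2n$-manifolds over $(\CP^n,\zeta)$.

The stable stems $\pi_k^s$, $0<k\leq2n$, are finite and have no $p$-torsion for $p>n+1$. By the Atiyah--Hirzebruch spectral sequence the kernel and the cokernel of the degree map $\Omega\to\Z$ are finite, of order prime to $d$. Since $d$ lies in the image, the degree map is onto. Since multiplication by $d$ is bijective on the kernel, we have $[X]=d\alpha$ for a class $\alpha$ of degree one.

Let $\theta:\CP^n\to G/O\to\GT$ be the normal invariant of $\alpha$. Then $p_1(\xi_\theta)=-\sum(d_j^2-1)x^2$. By (S4),
$$s_1(\theta)\equiv\sum_j\frac{d_j^2-1}{24}\equiv\frac{d^2-1}{8}\mod2,$$
which vanishes if and only if $d\equiv\pm1\bmod8$.

Apply Propositions \ref{degone} and \ref{dfold} to $\theta$. The manifold $M$ and the class $\alpha$ have the same normal invariant. Hence there is an isomorphism $\zeta\cong T\CP^n\oplus\xi_{\eta\delta}$ under which $M$ represents $\alpha$, and then $N$ is bordant to $X$. The action on $N$ is semi-free. It is locally linear near $F_0'$, and everywhere if $s_1(\theta)=0$.

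We compare the middle Betti numbers. For $n$ odd, $b_n(N)\leq2d\leq b_n(X)$. For $n$ even, $sign(X)=d\,sign(M)=d(1+8s_n(\theta))$, so
$$b_n(N)=d+|sign(X)-d|.$$
Thus $b_n(X)-b_n(N)$ equals $2b^-$ if $sign(X)\geq d$, and $2b^+-2d$ otherwise. By Lemma \ref{betti} we have in all cases $b_n(X)=b_n(N)+2g$ with $g\geq0$, and $g\geq1$ if $n$ is even.

Let the circle act diagonally on
$$S^n\times S^n=S(\R^{f+1}\oplus\C^2)\times S(\R^{f+1}\oplus\C^2).$$
This action is semi-free, with local representation $\R^{2f}\oplus\C^4$ at the fixed points. This is also the local representation of $N$ along $F_0'$. So we can form the equivariant connected sum $N\#g(S^n\times S^n)$. It is $n$-connected over $\CP^n$, it is bordant to $X$, and it has the same Euler characteristic as $X$. By Theorem \ref{kreck} it is homeomorphic to $X$.\proofend

\end{document}
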